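# Real zeros and the birth of the strong components

Claude

*Autonomous unpublished manuscript*

## Abstract

Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner determined the asymptotic probability that a sparse random digraph is acyclic, has no complex strong component, or has exactly one complex strong component of a prescribed type. Their formulas cover three models, below, inside and above the critical window.

We give a short proof of all these formulas. The deformed exponential function has only positive zeros, and this forces it to behave monotonically along circles. As a result, the whole Cauchy integral is controlled by the behaviour of its integrand near one point, where two applications of dominated convergence suffice. The three events and the three models are treated together.

## 1 Introduction

A strong component of a digraph is *complex* if its *excess*, the number of edges minus the number of vertices, is positive. A digraph without complex components is *elementary*: its strong components are single vertices and cycles. We consider random digraphs with $n$ vertices and edge parameter $p$, and we write throughout
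$$\lambda=np=1+\mu n^{-1/3}.$$

### 1.1 Historical background

Karp [Kar90] and Łuczak [Łuc90] located the appearance of a giant strong component at $\lambda=1$. Łuczak and Seierstad [ŁS09] showed that the critical window corresponds to bounded $\mu$, and Goldschmidt and Stephenson [GS19] found the scaling limit of the components in this window.

On the enumerative side, dense acyclic digraphs were counted in [BRRW86]. The sparse case was treated by Ralaivaosaona, Rasendrahasina and Wagner [RRW20] and, for a fixed number of edges, by de Panafieu and Dovgal [DP20]. These five authors then obtained in [DPRRW] the general result that we prove again here. We know of no other proof of it.

### 1.2 The analytic method

Robinson's formula [Rob73, Rob95, DP19] expresses the probabilities as coefficients of quotients of deformed exponentials. These functions have a Gaussian integral representation [Mah40, FSS04], and above the window a single pole determines the coefficient. We take this framework from [RRW20, DPRRW].

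Most of the work in [DPRRW] goes into evaluating the quotient all around the circle of integration. It requires saddle point estimates in three regions, on two kinds of paths, and the singular expansion of the tree function to join them. Further estimates give the first two derivatives at the zeros, and a second pass covers simple digraphs.

We never evaluate the integrand away from the positive axis. Instead, we bound it using the classical fact that the plain deformed exponential has positive zeros. This fact is recalled in [DPRRW], but is not used there to bound the integrals. Deriving limit theorems from the location of zeros is an old idea [Har67, Ben73, LPRS16]. The additional point here is that the zeros of this one function control all the other functions in the problem (Lemma 4.2).

### 1.3 Our results

Theorem 6.1 contains the asymptotic formulas of [DPRRW, Theorems 6.1, 6.3, 6.5, 6.7, 7.1, 7.4, 7.6 and Corollary 7.2]. For example, for fixed $\mu$ and in each model,
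$$\mathbb P_{\mathsf{elementary}}\longrightarrow-\frac{e^{-\mu^3/6}}{4\pi i}\int_{-i\infty}^{i\infty}\frac{e^{2^{-1/3}\mu\tau}}{\operatorname{Ai}'(\tau)}\,d\tau .$$
Outside the window we need only $|\mu|\to\infty$, so $\lambda$ need not be fixed. The proof uses no lemma of [DPRRW] and no computer algebra. Apart from textbook analysis, its only inputs are the properties of the Airy function listed in Section 4.1.

**Structure of the paper.** Sections 2 and 3 set up the models and rederive the known exact formulas. Section 4 establishes the monotonicity properties and two local limits. Section 5 combines them into a bound on the entire circle. The theorem is stated and proved in Section 6, and Section 7 discusses the scope of the method.

## 2 Models of random digraphs

The vertex set is $\{1,\dots,n\}$, and different pairs of vertices behave independently.

- In $\mathbb{MD}(n,p)$, each of the $n^2$ ordered pairs carries a Poisson number of edges with mean $p$.
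- In $\mathbb D(n,p)$, each ordered pair of distinct vertices is an edge with probability $p$.
- In $\mathbb{SD}(n,p)$, each unordered pair of distinct vertices carries one edge with probability $2p$, oriented at random. This is the parametrisation of [RRW20] and of the formulas in [DPRRW].

Give a digraph with edge multiplicities $m_{uv}$ the weight $\prod y^{m_{uv}}/m_{uv}!$. With the values below, its probability is $\pi_n$ times its weight. The quantity $e^w$ is the total weight of the possible sets of edges from one given vertex to another.

| Model | $\pi_n$ | $y$ | $e^w$ | $G(x)$ | $\kappa$ |
|---|---|---|---|---|---|
| $\mathbb{MD}$ | $e^{-n^2p}$ | $p$ | $e^y$ | $1$ | $0$ |
| $\mathbb D$ | $(1-p)^{n(n-1)}$ | $p/(1-p)$ | $1+y$ | $e^x$ | $1/2$ |
| $\mathbb{SD}$ | $(1-2p)^{n(n-1)/2}$ | $p/(1-2p)$ | $1+y$ | $e^{x+x^2/2}$ | $3/2$ |

The function $G$ accounts for the forbidden short cycles. We always assume that $\lambda$ stays in a compact subset of $(0,\infty)$, the case $\lambda=0$ being trivial. Put $q=e^{-w}$ and $\ell=nw$. Expanding logarithms gives
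$$\frac yw=1+O(w),\qquad \ell=\lambda+\frac{\kappa\lambda^2}{n}+O(n^{-2}),\qquad \pi_ne^{n\ell}\sim G(\lambda).\tag{2.1}$$

## 3 Symbolic method

The two lemmas of this section are known, and we include their proofs for completeness. Exponential generating functions (EGFs) use the weights above, with $z$ marking vertices.

### 3.1 Complex components

Following Wright [Wri77], we reduce a complex strong digraph to its *kernel* by suppressing the vertices whose in-degree and out-degree are both one. A kernel with excess $r$ and $m$ edges has $m-r$ vertices, all of total degree at least three. Hence $r<m\le3r$.

Fix $r\ge1$, and let $\mathcal S$ be one of the following families of strong digraphs of the model:

- those whose kernel is isomorphic to a given kernel $\Gamma$ with excess $r$ and $m$ edges;
- all those of excess $r$, in which case we put $m=3r$.

**Lemma 3.1.** The EGF of $\mathcal S$ is $y^rK(yz)/(1-yz)^m$, where $K$ is a polynomial that is positive on $(0,1]$. For a given kernel, $K(1)=1/|\operatorname{Aut}\Gamma|$ in each model, and $K(x)=x^{m-r}/|\operatorname{Aut}\Gamma|$ in $\mathbb{MD}$. Here automorphisms act on both vertices and edges.

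*Proof.* Put $x=yz$. The kernel contributes $y^rx^{m-r}/|\operatorname{Aut}\Gamma|$. Inserting no vertex, one vertex, or at least two vertices into an edge multiplies this by $1$, $x$, or $x^2/(1-x)$. Whether the result is allowed in the model depends only on the choice among these three options at each edge. In $\mathbb{MD}$ every choice is allowed. Taking the last option at every edge is allowed in all models, and is the only choice that gives a pole of order $m$. For the second family, sum over the finitely many kernels. ∎

### 3.2 Exact expressions

For $F$ analytic in the unit disc, define the entire function
$$\phi_F(z)=\sum_{j\ge0}q^{j^2/2}c_jz^j,\qquad\text{where}\quad F(yz)e^{-z}=\sum_{j\ge0}c_jz^j .$$
It depends linearly on $F$. The choice $F=1$ gives the *deformed exponential*
$$\phi(z)=\sum_{j\ge0}q^{j^2/2}\frac{(-z)^j}{j!}.$$

Let $\mathbb P_{\mathcal S}$ be the probability that there is exactly one complex component and that it belongs to $\mathcal S$. To treat our three events together, we use the following parameters.

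| Probability $\mathbb P$ | $k$ | $E(x)$ | $r,\ m,\ K$ |
|---|---|---|---|
| $\mathbb P_{\mathsf{acyclic}}$ | $0$ | $1$ | $0,\ 0,\ 1$ |
| $\mathbb P_{\mathsf{elementary}}$ | $1$ | $(1-x)G(x)$ | $0,\ 0,\ 1$ |
| $\mathbb P_{\mathcal S}$ | $1$ | $(1-x)G(x)$ | as in Lemma 3.1 |

**Lemma 3.2.** Let $H(x)=E(x)K(x)/(1-x)^m$ and $Q=\phi_H/\phi_E^2$. Then
$$\mathbb P=\pi_ne^{n\ell/2}y^r\,n!\,[z^n]Q\sim G(\lambda)\,p^re^{-n\ell/2}\,n!\,[z^n]Q.\tag{3.1}$$

*Proof.* Let $S(z)$ be the EGF of a family of strong digraphs, and let $W_n$ be the total weight of the digraphs on $n$ vertices with all strong components in this family. Every nonempty digraph has a strong component with no incoming edge. Inclusion–exclusion over sets of such components gives, for $n\ge1$,
$$\sum_{j=0}^n\binom nj\Big(j!\,[z^j]e^{-S(z)}\Big)e^{wj(n-j)}\,W_{n-j}=0 .$$
Write $e^{-S(z)}=F(yz)e^{-z}$. Since $2j(n-j)=n^2-j^2-(n-j)^2$, the identity says that
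$$W_n=e^{wn^2/2}\,n!\,[z^n]\frac1{\phi_F(z)}.$$

Single vertices alone give $F=1$. Adding the cycles of the model gives $F=(1-x)G(x)$. Adding $\mathcal S$ as well, with each member marked by a variable $\xi$, gives $F=E-\xi y^rH+O(\xi^2)$. The coefficient of $\xi$ in $1/\phi_F$ is then $y^rQ$. The asymptotic form follows from (2.1). ∎

## 4 Analysis of the deformed exponential

We first recall what we need about Airy functions. We then prove inequalities that hold for every $w>0$, and finally two limits as $w\to0$.

### 4.1 Airy functions

For an integer $j$, let
$$A_j(\tau)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}v^je^{v^3/3-\tau v}\,dv .$$
This is $(-1)^j\operatorname{Ai}(j;\tau)$ in the notation of [DPRRW]. We have $A_0=\operatorname{Ai}$ and $A_j'=-A_{j+1}$. Differentiating $\operatorname{Ai}''(\tau)=\tau\operatorname{Ai}(\tau)$ gives
$$A_{j+4}=\tau^2A_j-(2j+2)A_{j+1}\qquad(j=0,1).\tag{4.1}$$

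We use the following standard facts [DLMF, §§9.7, 9.9].

- The zeros of $\operatorname{Ai}$ are simple and negative. The first two are $a_1\approx-2.338$ and $a_2\approx-4.088$, and $\operatorname{Ai}>0$ on $(a_1,\infty)$.
- The zeros of $\operatorname{Ai}'$ are simple and negative. The first two are $a_1'\approx-1.019$ and $a_2'\approx-3.248$, and $\operatorname{Ai}'(0)<0$.
- As $\tau\to\infty$ with $|\arg\tau|\le3\pi/4$,
$$A_0(\tau)\sim\frac{e^{-2\tau^{3/2}/3}}{2\sqrt\pi\,\tau^{1/4}},\qquad \frac{A_1(\tau)}{A_0(\tau)}\sim\sqrt\tau.\tag{4.2}$$

Since $A_{j-1}(\tau)=\int_\tau^\infty A_j$ for real $\tau$, we also have $A_j(a_1')>0$ for all $j\le0$.

### 4.2 Roots and monotonicity

The positivity of the zeros is a classical consequence of a theorem of Laguerre [MFB72], and the lower bound below is of a kind familiar from lattice gases [SS05]. We give a direct proof by the usual interlacing argument.

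**Lemma 4.1.** The zeros $\rho$ of $\phi$ are positive, and $\phi(z)=\prod_\rho(1-z/\rho)$. The smallest zero $\rho_1$ exceeds $1/(ew)$.

*Proof.* The polynomials $P_M(z)=\sum_j\binom Mjq^{j^2/2}(-z)^j$ satisfy
$$P_{M+1}(z)=P_M(z)-q^{1/2}zP_M(qz).$$
Suppose that $P_M$ has $M$ positive zeros $x_j$ with $x_{j+1}>x_j/q$, as is true for $M=1$. By the recurrence, $P_{M+1}$ has sign $(-1)^j$ at both $x_j$ and $x_j/q$. It therefore vanishes in each of the intervals $(0,x_1)$, $(x_1/q,x_2)$, …, $(x_M/q,\infty)$, and the property passes to $P_{M+1}$.

Since $P_M(z/M)\to\phi(z)$ locally uniformly and $\phi(0)=1$, Hurwitz's theorem shows that the zeros of $\phi$ are positive. As $\phi$ has order zero, Hadamard's theorem gives the product.

Now choose $z\in(0,\rho_1)$ with $\sum_\rho z/(\rho-z)=1/w$. From $\phi'(z)=-q^{1/2}\phi(qz)$ we get
$$\frac1w=q^{1/2}z\,\frac{\phi(qz)}{\phi(z)}\le z\prod_\rho\Big(1+\frac{(1-q)z}{\rho-z}\Big)\le ze^{(1-q)/w}\le ez .\qquad∎$$

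The link between $\phi$ and the other functions $\phi_F$ is the logarithmic derivative
$$t(z)=yzq^{1/2}\frac{\phi(qz)}{\phi(z)}=y\sum_\rho\frac z{\rho-z};\tag{4.3}$$
see [Kuz24] for this expansion and related identities of Sokal. The Taylor coefficients of $t$ are nonnegative. The definition of $\phi_F$ gives $\phi_{x^j}(z)=(yz)^jq^{j^2/2}\phi(q^jz)$. Hence, for $F(x)=\sum f_jx^j$ and $|z|<\rho_1$, telescoping yields
$$\frac{\phi_F(z)}{\phi(z)}=\sum_{j\ge0}f_j\,t(z)\,t(qz)\cdots t(q^{j-1}z).\tag{4.4}$$
In particular, $\phi_{1-x}/\phi=1-t$.

The next lemma replaces the global saddle point analysis. Each part turns information near the positive axis into information on a whole circle.

**Lemma 4.2.** Let $R>0$. In parts (b)–(d), assume that $R<\rho_1$.

**(a)** If $0<v\le\pi/2$ and $|\phi(Re^{2iv})|\ge4|\phi(Re^{iv})|$, then
$$|\phi(Re^{iu})|\ge\Big(\frac{2u}{\pi v}\Big)^2|\phi(Re^{iv})|\qquad(2v\le|u|\le\pi).$$

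**(b)** The real part of $t(Re^{iu})$ decreases as $|u|$ goes from $0$ to $\pi$. In the disc $|z|<R$, the function $1-t$ has no zero if $t(R)<1$, and exactly one, which is simple, if $t(R)>1$.

**(c)** If the coefficients of $F^+$ dominate those of $F$ in absolute value, then for $|z|\le R$,
$$\Big|\frac{\phi_F(z)}{\phi(z)}\Big|\le\frac{\phi_{F^+}(R)}{\phi(R)}.$$

**(d)** If $F$ is entire, then for $|z|\le R$,
$$\Big|\frac{\phi_F(z)}{\phi(z)}-F(t(z))\Big|\le V\sum_{j\ge2}\binom j2|f_j|\,t(R)^{j-2},\qquad V=\Big(\frac{\phi_{1-x}(R)}{\phi(R)}\Big)^2-\frac{\phi_{(1-x)^2}(R)}{\phi(R)} .$$

*Proof.* **Part (a).** We have
$$|1-Re^{iu}/\rho|^2=(1-R/\rho)^2+4(R/\rho)\sin^2(u/2).$$
Thus $\log|\phi(Re^{iu})|$ is a convex function of $\log|\sin(u/2)|$. From $u=v$ to $u=2v$, the variable increases by at most $\log2$ and the function by at least $\log4$. Every chord from $v$ to a point beyond $2v$ therefore has slope at least $2$. Finally, $|\sin(u/2)|/\sin(v/2)\ge2|u|/(\pi v)$.

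**Part (b).** In (4.3), use
$$2\operatorname{Re}\frac z{\rho-z}=\frac{\rho^2-|z|^2}{|\rho-z|^2}-1,\qquad\operatorname{Im}\frac z{\rho-z}=\frac{\rho\operatorname{Im}z}{|\rho-z|^2}.$$
The first identity gives the monotonicity. The second shows that $t(z)=1$ forces $z$ to be real. On $[-R,R]$ we have $t'>0$, and $t(0)=0$.

**Part (c).** Each product in (4.4) has nonnegative Taylor coefficients.

**Part (d).** The series $t(z)-t(qz)$ has nonnegative coefficients, so its modulus on the disc is at most $\Delta=t(R)-t(qR)$. Hence $|t(z)-t(q^jz)|\le j\Delta$. The $j$-th product in (4.4) thus differs from $t(z)^j$ by at most $\binom j2t(R)^{j-1}\Delta$. Applying (4.4) to $1-x$ and $(1-x)^2$ shows that $V=t(R)\Delta$. ∎

### 4.3 Two local limits

We say that $F$ has *index* $j\in\mathbb Z$ if $F(x)=(1-x)^jF_*(x)$, where $F_*$ is entire, independent of $n$, and nonzero at $1$. Thus $E$ has index $k$ and $H$ has index $k-m$.

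Termwise Gaussian integration gives
$$\phi_F(z)=\frac1{i\sqrt{2\pi w}}\int F(yze^s)\exp\Big(\frac{s^2}{2w}-ze^s\Big)ds\tag{4.5}$$
along any upward vertical line on which $|yze^s|<1$. Both limits involve the function
$$g(x)=1-x+\frac{x^2}2-e^{-x}=\frac{x^3}6-\frac{x^4}{24}+\cdots .$$
For $x\ge0$ and real $\eta$,
$$\operatorname{Re}g(x+i\eta)=g(x)-\frac{\eta^2}2+e^{-x}(1-\cos\eta)\le\frac{x^3}6-(1-e^{-x})\frac{\eta^2}2.\tag{4.6}$$

The two lemmas below are local counterparts of estimates in [DPRRW, Section 4]. They share their notation because they will be used in the same way.

**Lemma 4.3.** Suppose that $\mu\to-\infty$ and $\lambda\to\lambda_0\in(0,1]$. Put
$$\varepsilon=1-\ell,\qquad h=\sqrt{\varepsilon/n},\qquad z=ne^{-\ell-ih\theta},\qquad N=\varepsilon^{-1/2}e^{n\ell/2-n+inh\theta}.$$
For $F$ of index $j$, let $B_F=\phi_F(z)/(N\varepsilon^j)$. Then $B_F\to F_*(\lambda_0)e^{\theta^2/2}$, uniformly for bounded real $\theta$.

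*Proof.* By (2.1), we have $n\varepsilon^3\to\infty$ and $1-ny\sim\varepsilon$. We may therefore take $s=\ell+ih\theta-i\eta$ in (4.5), with $\eta$ real. After completing the square, the exponent is
$$\frac{n\ell}2-n+inh\theta+\frac{\theta^2}2-\frac\varepsilon{2w}\Big(\eta-\frac{h\theta}\varepsilon\Big)^2+ng(i\eta).$$
Consequently, if $Z$ is a standard normal variable and $\eta=(\theta+\sqrt\ell\,Z)/\sqrt{n\varepsilon}$, then
$$B_F=e^{\theta^2/2}\;\mathbb E\big[\varepsilon^{-j}F(nye^{-i\eta})\,e^{ng(i\eta)}\big].$$
For fixed $Z$ and bounded $\theta$, both $\eta/\varepsilon$ and $n\eta^3$ tend to zero. The expression in brackets thus tends to $F_*(\lambda_0)$. It is $O((1+|Z|)^{|j|})$, because $\operatorname{Re}g(i\eta)\le0$ and $\varepsilon/2\le|1-nye^{-i\eta}|\le2\varepsilon+|\eta|$. Dominated convergence applies. ∎

**Lemma 4.4.** Put
$$\varepsilon=(2w)^{1/3},\qquad h=\varepsilon^2/2,\qquad z=\frac{e^{-h\tau}}{ew},\qquad N=\varepsilon\sqrt{2\pi/w}\;e^{-1/(2w)+\tau/\varepsilon}.$$
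For $F$ of index $j$, let $B_F(\tau)=\phi_F(z)/(N\varepsilon^j)$. As $w\to0$, we have $B_F\to F_*(1)A_j$ locally uniformly on $\mathbb C$. If $j\in\{0,1\}$ and $A_j(\zeta)=0$, then $B_F$ has a simple zero
$$\tau_*=\zeta+\varepsilon\Big(\frac{1-2j}6-\frac{F_*'(1)}{F_*(1)}\Big)+O(\varepsilon^2).\tag{4.7}$$

*Proof.* Since $y/w=1+O(\varepsilon^3)$, we may take $s=1+h\tau-\varepsilon v$ in (4.5), with $\operatorname{Re}v=1$. Using $h\varepsilon=w$, we obtain the exact formula
$$e^{-\varepsilon\tau^2/4}B_F(\tau)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\varepsilon^{-j}F\Big(\frac ywe^{-\varepsilon v}\Big)e^{g(\varepsilon v)/w-\tau v}\,dv .$$
For small $w$ we have $\varepsilon/2\le|1-(y/w)e^{-\varepsilon v}|\le2\varepsilon|v|$. By (4.6), the integrand is therefore $O(|v|^{|j|}e^{-(\operatorname{Im}v)^2/2})$ for bounded $\tau$.

For $|v|\le\varepsilon^{-1/4}$, Taylor's formula shows that the integrand equals
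$$v^je^{v^3/3-\tau v}\Big[F_*(1)\Big(1-\frac{\varepsilon v^4}{12}-\frac{j\varepsilon v}2\Big)-\varepsilon vF_*'(1)+O(\varepsilon^2|v|^8)\Big].$$
Both expressions have Gaussian decay, so the rest of the line contributes $O(\varepsilon^2)$. Hence
$$\frac{e^{-\varepsilon\tau^2/4}B_F}{F_*(1)}=A_j-\varepsilon\Big[\frac{A_{j+4}}{12}+\Big(\frac j2+\frac{F_*'(1)}{F_*(1)}\Big)A_{j+1}\Big]+O(\varepsilon^2).$$

This proves the convergence. By Hurwitz's theorem there is a simple zero $\tau_*\to\zeta$, and the expansion shows that $\tau_*-\zeta=O(\varepsilon)$. Substituting $A_j'=-A_{j+1}$ and, from (4.1), $A_{j+4}(\zeta)=-(2j+2)A_{j+1}(\zeta)$ gives (4.7). ∎

## 5 Analysis of the Cauchy integrand

We shall integrate over three circles, each written as $z=Re^{-ih\theta}$ with $|\theta|\le\pi/h$.

- The *subcritical circle* is that of Lemma 4.3, used under the hypotheses of that lemma. On it we put $L_j(\theta)=e^{\theta^2/2}$.
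- The *critical circle* and the *supercritical circle* are given by $\tau=c+i\theta$ in Lemma 4.4. On them we put $L_j(\theta)=A_j(c+i\theta)$. For the critical circle, $c=0$. For the supercritical circle, $c=-3$ if $k=0$ and $c=-2$ if $k=1$.

On each circle $|N|$ is constant. For $F$ of index $j$, the function $B_F$ converges locally uniformly in $\theta$ to a constant multiple of $L_j$. The constant is $1$ when $F=(1-x)^j$.

The choice $c=-2$ uses the inequalities $a_1<-2<a_1'$. It puts the circle beyond the first zero of $\phi_E$ but before the first zero of $\phi$, so that all of Lemma 4.2 remains available.

**Proposition 5.1.** For large $n$, the function $\phi_E$ does not vanish on these circles. Counted with multiplicity, it has exactly one zero inside the supercritical circle and none inside the other two. On each circle,
$$\frac{B_H}{B_E^2}=O\Big(\frac1{1+\theta^2}\Big)\qquad\text{uniformly for }|\theta|\le\pi/h.\tag{5.1}$$

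*Proof.* We write $\gtrsim$ for an inequality up to a positive factor independent of $n$ and $\theta$. Fix $\theta_0>0$ such that
$$|L_0(2\theta_0)|>4|L_0(\theta_0)|\qquad\text{and}\qquad\operatorname{Re}\frac{L_1(\theta_0)}{L_0(\theta_0)}>0 .$$
Any large $\theta_0$ will do. This is clear for the subcritical circle and follows from (4.2) for the others.

**First step: the function $\phi$.** Since $L_0$ has no real zero, local convergence gives $|B_1|\gtrsim1$ for $|\theta|\le2\theta_0$. Lemma 4.2(a), with $v=h\theta_0$, extends this to
$$|B_1|\gtrsim1+\theta^2\qquad(|\theta|\le\pi/h).\tag{5.2}$$

The subcritical and critical circles have $R\le1/(ew)<\rho_1$. By Lemma 4.1, any zero of $\phi$ inside the supercritical circle corresponds to a real $\tau\in(c,0)$. Hurwitz's theorem, applied near the segment $[c,0]$, shows that there is one such zero for $c=-3$ and none for $c=-2$.

This proves the proposition for $k=0$. It also shows that $R<\rho_1$ when $k=1$, which we assume from now on.

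**Second step: the denominator.** For bounded $\theta$,
$$1-t(z)=\frac{\phi_{1-x}(z)}{\phi(z)}=\varepsilon\Big(\frac{L_1(\theta)}{L_0(\theta)}+o(1)\Big).\tag{5.3}$$
Since $L_1$ has no real zero, $|1-t|\gtrsim\varepsilon$ for $|\theta|\le\theta_0$. At $\theta_0$ we have $\operatorname{Re}(1-t)\gtrsim\varepsilon$, and by Lemma 4.2(b) this persists for $|\theta|\ge\theta_0$. Also $|t|\le t(R)=O(1)$, and $G$ has no zeros. Thus $|E(t)|\gtrsim\varepsilon$ on the whole circle.

The quantity $V$ in Lemma 4.2(d) satisfies
$$V=\varepsilon^2\Big(\frac{L_1(0)^2}{L_0(0)^2}-\frac{L_2(0)}{L_0(0)}+o(1)\Big)=o(\varepsilon).$$
Indeed, the two fractions cancel on the subcritical circle, and $\varepsilon\to0$ on the others. Hence, uniformly on the circle,
$$\phi_E/\phi=E(t)+o(\varepsilon),\qquad\text{so that}\qquad|B_E|\gtrsim|B_1|.\tag{5.4}$$

By Rouché's theorem, $\phi_E$ has as many zeros inside the circle as $1-t$. By (5.3), the sign of $1-t(R)$ is that of $L_1(0)/L_0(0)$. It is negative for $c=-2$ and positive for the other two circles. Lemma 4.2(b) now gives the stated number of zeros. For elementary digraphs $H=E$, and (5.1) follows from (5.2) and (5.4).

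**Third step: the numerator.** For $\mathbb P_{\mathcal S}$ we have $m\ge2$, so the coefficients of $(1-x)^{1-m}$ are positive and nondecreasing. Since $H_*$ is entire, a constant multiple of them dominates the coefficients of $H$. Lemma 4.2(c) and the local limit at $\theta=0$ give $\phi_H/\phi=O(\varepsilon^{1-m})$, that is, $B_H=O(|B_1|)$. Together with (5.2) and (5.4), this proves (5.1). ∎

## 6 Asymptotics of digraph families

We can now evaluate (3.1) in every regime. Define
$$J_{k,m}(\mu)=\frac{e^{-\mu^3/6}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{A_{k-m}(\tau)}{A_k(\tau)^2}\,e^{2^{-1/3}\mu\tau}\,d\tau,$$
$$\alpha(\lambda)=\frac{\lambda^2-1}{2\lambda}-\log\lambda,\qquad\beta(\lambda)=\frac{\lambda-1}{(2\lambda)^{1/3}} .$$
The integral converges absolutely, as one sees by letting $n\to\infty$ in (5.1). Let $\chi(\lambda)=1$ for $\mathbb{MD}$, and $\chi(\lambda)=e^{-(\lambda-1)^2/4}$ for $\mathbb D$ and $\mathbb{SD}$.

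**Theorem 6.1.** Let $n\to\infty$, with $\lambda=np=1+\mu n^{-1/3}$ in a compact subset of $(0,\infty)$. The following holds in each of the three models, with $G,\kappa$ as in Section 2 and $r,m,K$ as in Lemma 3.1.

**(a)** If $\mu\to-\infty$, in particular if $\lambda<1$ is fixed, then
$$\mathbb P_{\mathsf{acyclic}}\sim G(\lambda)(1-\lambda),\qquad\mathbb P_{\mathsf{elementary}}\to1,\qquad\mathbb P_{\mathcal S}\sim\frac{p^rK(\lambda)}{(1-\lambda)^m}.$$

**(b)** If $\mu=o(n^{1/12})$, in particular if $\mu$ is fixed, then
$$\begin{aligned}
\mathbb P_{\mathsf{acyclic}}&\sim2^{-2/3}G(1)\,J_{0,0}(\mu)\,n^{-1/3},\\
\mathbb P_{\mathsf{elementary}}&\sim\tfrac12J_{1,0}(\mu),\\
\mathbb P_{\mathcal S}&\sim2^{-1-m/3}K(1)\,J_{1,m}(\mu)\,n^{m/3-r}.
\end{aligned}$$

**(c)** If $\mu\to+\infty$, in particular if $\lambda>1$ is fixed, then
$$\begin{aligned}
\mathbb P_{\mathsf{acyclic}}&\sim G(\lambda)e^{-\kappa(\lambda-1)^2/2}\;\frac{\lambda^{5/6}e^{(\lambda-1)/6}}{2^{2/3}\operatorname{Ai}'(a_1)}\;n^{-1/3}e^{-\alpha(\lambda)n+a_1\beta(\lambda)n^{1/3}},\\
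\mathbb P_{\mathsf{elementary}}&\sim\chi(\lambda)\,\frac{\lambda^{1/2}e^{-(\lambda-1)/6}}{2|a_1'|\operatorname{Ai}(a_1')}\;e^{-\alpha(\lambda)n+a_1'\beta(\lambda)n^{1/3}},\\
\mathbb P_{\mathcal S}&\sim\frac{K(1)A_{1-m}(a_1')}{|a_1'|\operatorname{Ai}(a_1')}\;\frac{(\lambda-1)\,p^r}{(2p)^{(m+1)/3}}\;\mathbb P_{\mathsf{elementary}} .
\end{aligned}$$

*Proof.* **Case $\mu\to-\infty$.** By passing to subsequences we may assume that $\lambda\to\lambda_0$. On the subcritical circle, $z^nN=\varepsilon^{-1/2}n^ne^{-n-n\ell/2}$. Cauchy's formula gives
$$e^{-n\ell/2}\,n!\,[z^n]Q=\frac{n!\,e^n}{n^n\sqrt n}\cdot\frac{\varepsilon^{1-k-m}}{2\pi}\int_{-\pi/h}^{\pi/h}\frac{B_H}{B_E^2}\,d\theta .$$
By Lemma 4.3, (5.1) and dominated convergence, the integral tends to $\sqrt{2\pi}\,K(\lambda_0)/E_*(\lambda_0)$. Since $\varepsilon\sim1-\lambda$, Stirling's formula and (3.1) yield
$$\mathbb P\sim\frac{G(\lambda)K(\lambda)}{E_*(\lambda)}\,p^r(1-\lambda)^{1-k-m}.$$
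This is (a).

**Case of bounded $\mu$.** From now on we use the notation of Lemma 4.4, and put
$$\nu=\frac{\ell-1}\varepsilon,\qquad I_c=\frac1{2\pi i}\int_{c-i\pi/h}^{c+i\pi/h}e^{\nu\tau}\frac{B_H(\tau)}{B_E(\tau)^2}\,d\tau .$$
Since $z^{-n}=(ew)^ne^{\ell\tau/\varepsilon}$, Cauchy's formula on the critical circle reads
$$[z^n]Q=\tfrac12\sqrt{\frac w{2\pi}}\;(ew)^ne^{1/(2w)}\,\varepsilon^{1-k-m}\,I_0.\tag{6.1}$$
By Stirling's formula and (3.1), whatever the behaviour of $\mu$,
$$\mathbb P\sim\tfrac12\sqrt\lambda\,G(\lambda)\,p^r(2p)^{(1-k-m)/3}e^{-n\alpha(\ell)}\,I_0.\tag{6.2}$$
From (2.1) and $\alpha'(\lambda)=(\lambda-1)^2/(2\lambda^2)$ we get
$$n\alpha(\ell)=n\alpha(\lambda)+\frac\kappa2(\lambda-1)^2+o(1),\qquad\nu=\beta(\lambda)n^{1/3}+o(1).\tag{6.3}$$
If $\mu=o(n^{1/12})$, then moreover
$$n\alpha(\lambda)=\mu^3/6+o(1),\qquad\beta(\lambda)n^{1/3}=2^{-1/3}\mu+o(1).\tag{6.4}$$

Write the right-hand side of the relevant formula in (b) as $n^{-\gamma}f(\mu)$, where $\gamma=r+(1-k-m)/3$. For bounded $\mu$, Lemma 4.4, (5.1) and dominated convergence give
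$$I_0=\frac{K(1)}{E_*(1)}\,e^{\mu^3/6}J_{k,m}(\mu)+o(1),\qquad\text{hence}\qquad n^\gamma\,\mathbb P=f(\mu)+o(1).\tag{6.5}$$
The function $f$ is continuous. We check at the end that it is positive, so that (6.5) is an asymptotic equivalence.

**Case $\mu\to+\infty$.** Now $\nu\to+\infty$. Let $\zeta=a_1$ if $k=0$ and $\zeta=a_1'$ if $k=1$, and let $\tau_*$ be the zero (4.7) of $B_E$. By Proposition 5.1, it is the only zero between the critical and supercritical circles. The integrand of $I_c$ has period $2\pi i/h$, being a constant multiple of $z^{-n}Q(z)$. The residue theorem and (5.1) therefore give
$$I_0=\operatorname*{Res}_{\tau=\tau_*}\frac{e^{\nu\tau}B_H}{B_E^2}+O(e^{c\nu}),\qquad c<\zeta .$$

For the first two events $H=E$, and the residue is $e^{\nu\tau_*}/B_E'(\tau_*)$. For the third, the function $(\tau-\tau_*)^2B_H/B_E^2$ converges uniformly near $\zeta$, so its derivative at $\tau_*$ is bounded. The residue is then
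$$e^{\nu\tau_*}\Big(\frac{\nu B_H(\tau_*)}{B_E'(\tau_*)^2}+O(1)\Big).$$
Since $A_k'(\zeta)\neq0$ and $A_{1-m}(a_1')>0$, the error terms are negligible. We obtain
$$I_0\sim\frac{e^{\nu\tau_*}}{E_*(1)A_k'(\zeta)}\times\begin{cases}1&\text{for the first two events},\\ \nu K(1)A_{1-m}(\zeta)/A_1'(\zeta)&\text{for the third}.\end{cases}$$
By (4.7) and (6.3),
$$\nu\tau_*=\zeta\beta(\lambda)n^{1/3}+(\lambda-1)\Big(\frac{1-2k}6-\frac{E_*'(1)}{E_*(1)}\Big)+o(1).$$

Substitution into (6.2) gives (c). For $k=1$, use $A_1'(a_1')=|a_1'|\operatorname{Ai}(a_1')$ and the identity
$$\frac{G(\lambda)}{G(1)}\exp\Big(-(\lambda-1)\frac{G'(1)}{G(1)}-\frac\kappa2(\lambda-1)^2\Big)=\chi(\lambda),$$
which holds in each row of the table in Section 2.

**The borders of the window.** Suppose that $\mu\to\pm\infty$ with $\mu=o(n^{1/12})$. By (6.4), parts (a) and (c) take the form $n^\gamma\mathbb P\sim f_\pm(\mu)$. Up to positive constant factors, $f_-(\mu)$ is $|\mu|^{1-k-m}$ and $f_+(\mu)$ is $e^{-\mu^3/6+2^{-1/3}\zeta\mu}$, the latter multiplied by $\mu$ for the third event.

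Given a sequence $\mu_j\to\pm\infty$, use (6.5) to choose $n_j$ growing so fast that $\mu_j=o(n_j^{1/12})$ and
$$|n_j^\gamma\,\mathbb P-f(\mu_j)|\le f_\pm(\mu_j)/j .$$
Then $f(\mu_j)\sim f_\pm(\mu_j)$. Hence $f\sim f_\pm$ at $\pm\infty$, which proves (b) when $|\mu|\to\infty$.

**Positivity of the limit.** Since $J_{k,m}$ depends only on $k$ and $m$, we may work in $\mathbb{MD}$ and take for $\Gamma$ one vertex with $m$ loops. Then $Q$ is one of
$$\frac1\phi,\qquad\frac1\phi\cdot\frac1{1-t},\qquad\frac1\phi\cdot\frac{\phi_H}\phi\cdot\frac1{(1-t)^2},$$
with $H=x(1-x)^{1-m}/m!$ in the last case. By Lemma 4.1 and (4.4), the series $(1-z/\rho_1)Q$ has nonnegative coefficients. For fixed $w$, the sequence $\rho_1^n[z^n]Q$ is therefore nondecreasing.

Write $\rho_1=e^{-h\tau_1}/(ew)$. We have $\tau_1\to a_1$ as $w\to0$, by the first step of Proposition 5.1. Since $nh=\nu+1/\varepsilon$, formula (6.1) shows that $e^{-\nu\tau_1}I_0$ is nondecreasing in $n$. Take $n=\lfloor(1+2^{-1/3}\mu\varepsilon)/w\rfloor$ and let $w\to0$. By (6.5), the function
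$$e^{\mu^3/6-2^{-1/3}a_1\mu}J_{k,m}(\mu)$$
is nondecreasing in $\mu$. It is positive near $-\infty$ because $f\sim f_-$, so it is positive everywhere. This proves (b) for bounded $\mu$, and the general case follows by passing to subsequences. ∎

*Remark 6.2.* The substitution $\tau=-2^{1/3}s$ turns $J_{k,m}$ into the integrals of [DPRRW]. A kernel of deficiency $d$ in their terminology has $m=3r-d$ edges. Their Theorem 6.7 is normalised by $1/(2r-d)!$. We fix the kernel up to isomorphism, so this constant becomes $1/|\operatorname{Aut}\Gamma|$ in all three regimes. When $\mathcal S$ consists of all strong digraphs of excess $r$, our $K$ is the polynomial $c_r$ of their Theorem 7.6.

## 7 Discussion and open problems

The proof uses the reality of the zeros only for $\phi$. We need no such property of $\phi_E$ or $\phi_H$, because (4.4) expresses both through $\phi$ and the series $t$. This is why forbidding loops or 2-cycles, or prescribing a complex component, requires no further integral estimates.

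Two questions remain. First, can the same inequalities yield complete asymptotic expansions? The expansion in Lemma 4.4 extends to any order, and the exponent $2$ in Lemma 4.2(a) can be increased, but we have not tracked the error terms. Second, is there a similar argument for a fixed number of edges, as studied in [DP20]? Extracting a coefficient in the edge variable makes $q$ complex, and Lemma 4.1 no longer applies.
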